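\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Ric}{\operatorname{Ric}}\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm d}\newcommand{\mG}{\mathbb G}\newcommand{\frc}{\mathfrak c}
\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
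\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stable existence for the Einstein-Yang-Mills system]{Stable existence and flexibility for the Einstein-Yang-Mills system in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that scalar curvature is the only stable obstruction to solving the Einstein-Yang-Mills system on a closed four-manifold. Let $M$ be closed and oriented with $b^+(M)\geq 90$. If $M$ admits positive scalar curvature, then every sufficiently high blow-up $M\# n\bCP$ carries an Einstein-Yang-Mills pair, with a torus as structure group, whose metric is not Einstein and whose connection is not an instanton. Conversely, if infinitely many blow-ups carry Einstein-Yang-Mills pairs, for any compact structure groups, then some blow-up admits positive scalar curvature. Existence follows from a flexibility theorem: every scalar-flat metric on $M$ that is not Ricci-flat is a Gromov-Hausdorff limit of Einstein-Yang-Mills metrics on blow-ups of $M$. We prove the corresponding results with a cosmological constant as well.
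\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Introduction and motivation}

The purpose of this article is to determine, up to stabilization, which closed four-manifolds carry solutions of the Einstein-Yang-Mills system \eqref{eq:EYM}. Bunk, Mu\~noz and Shahbazi \cite{BMS} constructed the local moduli space of this system. They pointed out how few compact solutions are known, and asked for solutions whose connection is not an instanton. In four dimensions the system forces the metric to be scalar-flat, and its simplest solutions are instantons over Ricci-flat manifolds, for which the two equations decouple. Scalar-flat K\"ahler surfaces give coupled abelian solutions, by an observation of Flaherty \cite{LeBrunSinger}. If a cosmological constant is allowed, so do K\"ahler surfaces of constant scalar curvature and certain conformally K\"ahler surfaces \cite{LeBrunEM,LeBrunCK}. Positive Einstein metrics with torus symmetry have recently been found on infinitely many four-manifolds \cite{BroderLafuente,ChuStern,LiSun,Ozuch}. LeBrun \cite{LeBrunEM} conjectured that there are many compact Einstein-Maxwell manifolds unrelated to K\"ahler geometry. To our knowledge, no existence theorem for \eqref{eq:EYM} has been available on a general class of closed four-manifolds.

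Our model is the theorem of Taubes \cite{Taubes} that every closed oriented four-manifold becomes anti-self-dual after enough blow-ups. The Einstein-Yang-Mills system is variational, however, so its deformation problem has index zero \cite{BMS} and gluing is obstructed. Gursky and Viaclovsky \cite{GV} removed a one-dimensional obstruction of this kind, for a different functional, by varying a coupling constant. We use the inner product on the Lie algebra of a torus as an unlimited supply of such constants. They act as Lagrange multipliers for the periods of the metric, a point of view that goes back to \cite{Donaldson,LeBrunEM}. As in the work of Arezzo and Pacard \cite{ArezzoPacard}, the blow-ups are modeled on the Burns metric. Flexibility is familiar for the underdetermined equation of constant scalar curvature, see \cite{Wan} for a recent result. For our determined system it comes from the completeness of a family of products of harmonic forms, in the spirit of Calder\'on \cite{Calderon}.

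\subsection*{Main results}

Let $M$ be a closed oriented four-manifold with $b^+(M)\geq 90$. Our main result, Theorem \ref{thm:main}, implies that \emph{every scalar-flat metric on $M$ that is not Ricci-flat is a Gromov-Hausdorff limit of Einstein-Yang-Mills metrics on the blow-ups $M\# n\bCP$}. It holds for both signs of the coupling, and has a version for every value of the cosmological constant. In Theorem \ref{thm:stable} we deduce that \emph{all sufficiently high blow-ups of $M$ carry Einstein-Yang-Mills pairs if and only if some blow-up of $M$ admits positive scalar curvature}. These blow-ups admit neither Einstein metrics nor symplectic structures. We also identify the fundamental groups that occur. The structure group of our solutions is a torus, whose rank and inner product are produced by the construction.

The article is organized as follows. In Section \ref{sec:EYM} we reduce the system to writing the trace-free Ricci tensor as a sum of products $B\circ\rho$ of self-dual and anti-self-dual harmonic forms. A small blow-up at a point $x$ creates an anti-self-dual form $\rho$ that looks like a dipole at $x$, and $B\circ\rho$ stays bounded if $B$ vanishes to fourth order there. In Section \ref{sec:generic} we show that a generic metric has many such forms $B$; this is the only place where the bound on $b^+$ is used. In Section \ref{sec:limit} we prove the central fact, Theorem \ref{thm:complete}, that every transverse-traceless tensor is a superposition of these bounded products. In Section \ref{sec:Burns} we show that the linearized problem on the Burns metric is unobstructed. We carry out the gluing in Section \ref{sec:gluing} and draw the consequences in Section \ref{sec:consequences}. Appendix \ref{app} contains the weighted estimates.

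\subsection*{Open problems}

Our method leaves the following questions open.
\begin{itemize}
\item Does every closed four-manifold of positive scalar curvature carry an Einstein-Yang-Mills pair, without stabilization?
\item Can the structure group be fixed in advance? The group $\mathrm U(1)$, which is the setting of LeBrun's conjecture, is not covered here.
\item Is there a version of Theorem \ref{thm:main} for irreducible connections with simple structure group?
\end{itemize}

\section{The Einstein-Yang-Mills system in four dimensions}\label{sec:EYM}

\subsection{Preliminaries}

All manifolds are connected, oriented and four-dimensional. We write $\Delta$ for the non-negative Laplacian, $\delta$ for minus the divergence, $\delta^*$ for its adjoint on one-forms and $h^o$ for the trace-free part of $h$. A symmetric tensor is \emph{transverse-traceless}, or TT, if it is trace-free and divergence-free. We fix once and for all:
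\[ p>4,\qquad \gamma:=1/p . \]
Let $A$ be a connection on a principal bundle with compact structure group, let $\frc$ be a positive definite invariant inner product on the Lie algebra, and let $\kappa\in\{-1,1\}$. We call $(g,A)$ an \emph{Einstein-Yang-Mills pair with cosmological constant $\Lambda$} if:
\begin{equation}\label{eq:EYM}
\mG^g+\Lambda g=\kappa\Big(\tfrac12|F_A|^2_{g,\frc}\,g-F_A\circ_{g,\frc}F_A\Big),\qquad \dd_A^{g*}F_A=0 .
\end{equation}
Here $\mG^g=\Ric^g-\frac12s^gg$, and $\alpha\circ\beta$ is the symmetrization of $(u,v)\mapsto\langle\iota_u\alpha,\iota_v\beta\rangle$. The system of \cite{BMS} is the case $\Lambda=0$, which is meant when no constant is mentioned.

The product $\circ$ identifies $\wedge^+\otimes\wedge^-$ with the trace-free symmetric tensors, and it is multiplied by $e^{-2u}$ when $g$ is multiplied by $e^{2u}$. If $\alpha\in\Gamma(\wedge^+)$ and $\beta\in\Gamma(\wedge^-)$ are closed, then $\alpha\circ\beta$ is TT. The right-hand side of the first equation in \eqref{eq:EYM} equals $-2\kappa F_A^+\circ_{g,\frc} F_A^-$. Hence $s^g=4\Lambda$, and $A$ is not an instanton if $g$ is not Einstein. We denote by $\cH^\pm_g$ the spaces of self-dual and anti-self-dual harmonic forms.

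\begin{lemma}\label{lem:reduction}
Let $g$ be a smooth metric on a closed manifold $N$ such that $\mG^g+\Lambda g=\sum_iB_i\circ\rho_i$, with $B_i\in\cH^+_g$ and $\rho_i\in\cH_g^-$. Then, for either sign $\kappa$, there are a principal $T^{b_2(N)}$-bundle, an inner product $\frc$ and a connection $A$ solving \eqref{eq:EYM}.
\end{lemma}

\begin{proof}
Take circle bundles whose Chern classes form a basis of $H^2(N,\RR)$, with connections of harmonic curvatures $F_a$. Let $(\phi_j)$ be a basis of $\cH_g^+$ followed by a basis of $\cH_g^-$. Define a positive definite matrix $\frc^{ab}$ by:
\[ \sum \frc^{ab}F_a\otimes F_b=\sum_i\big(B_i-\tfrac\kappa2\rho_i\big)^{\otimes2}+\sum_j\phi_j^{\otimes 2}. \]
Then $-2\kappa\sum\frc^{ab}F_a^+\circ F_b^-=\sum_iB_i\circ\rho_i$.
\end{proof}

We denote linearizations by a prime. Recall that $s'(h)=\Delta\tr h+\delta\delta h-\langle\Ric,h\rangle$. With $\bar h=h-\frac12(\tr h)g$, the operator:
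\begin{equation}\label{eq:gauged}
h\mapsto \mG'(h)+\delta^*\delta\bar h
\end{equation}
has principal symbol $\frac12(|\xi|^2\bar h+\bar h(\xi,\xi)g)$, and is therefore elliptic.

\subsection{Closed self-dual forms}\label{sec:forms}

Let $\cP_m$ be the space of closed self-dual forms on $\RR^4$ whose coefficients are homogeneous polynomials of degree $m$. It is an irreducible $\mathrm{SO}(4)$-module of dimension $(m+1)(m+3)$. Setting $d_m=\sum_{j\le m}\dim\cP_j$, we have $d_1=11$, $d_3=50$ and $d_4=85$. For each complex null covector $\xi\ne0$ there is a non-zero $\beta_\xi\in\wedge^+\otimes\CC$, unique up to scale, with $\xi\wedge\beta_\xi=0$. The \emph{plane waves} $(\xi\cdot z)^m\beta_\xi$ span $\cP_m\otimes\CC$. If a closed self-dual form for a smooth metric vanishes to order $m$ at a point, then its leading term lies in $\cP_m$.

A closed self-dual or anti-self-dual form on $\RR^4\setminus\{0\}$ is a sum of homogeneous ones. Their coefficients have degrees $m$ and $-4-m$, with $m\geq0$, and the two series are exchanged by inversion. The \emph{flux} of a closed anti-self-dual form $\rho$ is the following functional on constant self-dual forms $\beta=\dd\theta$:
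\[ \Phi_\rho(\beta)=\int_{|z|=r}\theta\wedge\rho . \]
It is independent of $r$ because $\beta\wedge\rho=0$. It identifies the forms of degree $-4$ with $(\wedge^+)^*$, as one sees by inverting in the unit sphere. For a curved metric, we define the flux at a puncture or at infinity as the limit of these integrals.

We treat changes of conformal structure as in \cite{DonaldsonSullivan}. A conformal structure near that of $g$ is described by a section $\mu$ of $\mathrm{Hom}(\wedge^+,\wedge^-)$; its self-dual and anti-self-dual bundles are $(1+\mu)\wedge^+$ and $(1+\mu^*)\wedge^-$. The section $\mu$ is a pointwise analytic function of the metric. Its derivative $\mu_h$ in a direction $h$ satisfies:
\begin{equation}\label{eq:mu}
\langle\mu_h\alpha,\beta\rangle=c_0\langle h,\alpha\circ\beta\rangle,\qquad (\cL_U\alpha)^-=\mu_{\cL_Ug}\,\alpha ,
\end{equation}
where $\alpha$ is self-dual, $\beta$ is anti-self-dual, $U$ is a vector field and $c_0\neq0$ is universal.

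On a closed manifold $(Y,g)$, for $\phi\in\Gamma(\wedge^-)$, let $S\phi$ be twice the self-dual part of the exact component of $\phi$. Then $S$ is a classical pseudodifferential operator of order zero. By the Hodge decomposition, $\phi+S\phi$ is closed and cohomologous to the harmonic part of $\phi$. The adjoint $S^*$ has the same property with $\wedge^\pm$ exchanged. Given $x\in Y$, let $r$ be the distance to $x$, and let $C_\lambda$ be the scale-invariant $C^{1/4}$ H\"older space of sections of size $O(r^\lambda)$ on $Y\setminus\{x\}$. The action of $S$ on these spaces is described in Lemma \ref{lem:weighted}.

\begin{lemma}\label{lem:Neumann}
Let $T\colon C_\lambda(\wedge^-)\to C_\lambda(\wedge^+)$ be a bounded operator such that $\phi+T\phi$ is closed on $Y\setminus\{x\}$ for every $\phi$. If $\mu$ is small in $C_0$, then:
\[ \alpha\mapsto(1+\mu)(1-T\mu)^{-1}\alpha \]
is an isomorphism from the closed $g$-self-dual forms in $C_\lambda$ to the closed $\mu$-self-dual forms in $C_\lambda$. It depends analytically on $\mu$. The same holds for anti-self-dual forms.
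\end{lemma}

\begin{proof}
If $\alpha=\beta-T\mu\beta$, then $(1+\mu)\beta-\alpha=(1+T)\mu\beta$ is closed. Thus $\alpha$ is closed if and only if $(1+\mu)\beta$ is.
\end{proof}

\section{Generic metrics of constant scalar curvature}\label{sec:generic}

In this section, and until the end of Section \ref{sec:gluing}, $M$ is closed and $b:=b^+(M)\ge90$.

\begin{definition}
A smooth metric $g$ on $M$ with $s^g=4\Lambda$ is \emph{admissible} if either $\Lambda=0$ and $\Ric^g\not\equiv0$, or $\Lambda\ne0$ and $s^g/3$ is not an eigenvalue of $\Delta$. A metric is \emph{ample} if, for all $x\in M$ and $m\le4$, every element of $\cP_m$ is the leading term at $x$ of a form in $\cH^+_g$. It is \emph{generic} if it is ample and has no non-zero trace-free conformal Killing tensors of rank two or three.
\end{definition}

Every metric of constant negative scalar curvature is admissible. At an admissible metric the adjoint $s'^*f=(\Delta f)g+\nabla^2f-f\Ric$ is injective, because its trace is $3\Delta f-sf$.

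Let $H(\xi)=|\xi|^2_g$. We regard a trace-free symmetric tensor of rank $k$ as a fiberwise homogeneous polynomial $q$ of degree $k$ on $T^*M$, taken modulo $H$. It is conformal Killing if and only if the Poisson bracket $\{H,q\}$ is divisible by $H$. The first half of the next proof extends a transversality argument of Taubes and LeBrun \cite{LeBrunYamabe} to jets. The second half is modeled on the microlocal perturbation method of \cite{CekicLefeuvre}.

\begin{proposition}\label{prop:generic}
Every admissible metric $g_0$ is a $C^\infty$-limit of generic admissible metrics with the same scalar curvature.
\end{proposition}

\begin{proof}
If $\Lambda\neq0$, let $\mathcal W$ be a small neighborhood of $g_0$ in the space of smooth metrics. If $\Lambda=0$, let $\mathcal W$ be the subset of such a neighborhood on which the first eigenvalue of the conformal Laplacian vanishes. This is a smooth hypersurface, since the gradient of the eigenvalue at $g_0$ is a non-zero multiple of $\Ric^{g_0}$. In both cases, every element of $\mathcal W$ is conformal to a nearby admissible metric of scalar curvature $4\Lambda$. The conditions defining genericity are open and conformally invariant. It is therefore enough to prove that each of them is dense in $\mathcal W$.

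\emph{Ampleness.} Let $j_x\colon\cH_g^+\to\bigoplus_{m\le4}\cP_m$ send $B$ to the orthogonal projections of its covariant derivatives $\nabla^mB(x)$. By induction on the order of vanishing, $g$ is ample if and only if every $j_x$ is onto. Thus ampleness fails exactly when the map:
\[ (x,\ell)\mapsto\big(\ell(j_xB_a)\big)_{a=1}^b\in\RR^b \]
has a zero. Here $(B_a)$ is a basis of $\cH_g^+$ and $\ell$ is a unit functional, so that $(x,\ell)$ ranges over a compact manifold of dimension $4+84=88$.

Vary the metric in a direction $h$ supported away from $x$. We may take $\dot B_a=(1+S)\mu_hB_a$, and the derivative of the map is then $\big(c_0\int\langle h,B_a\circ\rho_\ell\rangle\big)_a$. Here $\rho_\ell$ is the closed anti-self-dual form on $M\setminus\{x\}$ obtained by applying $S^*$ to the distribution $\ell\circ j_x$.

We claim that $\rho_\ell\ne0$. Its leading singularity is the corresponding form on $\RR^4$ for the top non-zero component $\ell_m$ of $\ell$. If this form vanished, then $\ell_m(S\phi)=0$ for every compactly supported $\phi$ on $\RR^4$ vanishing near the origin. Given $P=\dd\theta\in\cP_m$, take $\phi=(\dd(\chi\theta))^-$, where $\chi$ is a cut-off equal to one near the origin. Then $S\phi=P$ near the origin, so $\ell_m(P)=0$ for all $P$, a contradiction.

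By unique continuation, $B\circ\rho_\ell\neq0$ for every non-zero $B\in\cH_g^+$. Hence the derivative in $h$ has rank $b$, and its restriction to $T\mathcal W$ has rank at least $89$. By compactness, there is a finite-dimensional family in $\mathcal W$ through $g$ for which the derivative has rank at least $89$ at every zero. Since $89>88$, almost every small value of the parameter gives an ample metric.

\emph{Conformal Killing tensors.} The operator $q\mapsto\{H,q\}$ modulo $H$ has injective symbol. In a given open subset of $\mathcal W$, choose $g$ minimizing the dimension of its kernel in rank $k\in\{2,3\}$. Along any curve in $\mathcal W$ through $g$ the kernels form a smooth bundle. Let $q$ lie in the kernel, with $\{H,q\}=\lambda H$. Differentiation shows that:
\[ \mathcal A\dot H:=\{\dot H,q\}-\lambda\dot H \pmod H \]
lies in the range of $\{H,\cdot\}$ for all $\dot H$ in a subspace of codimension at most one. Let $\Pi$ be the orthogonal projection onto the complement of this range, which is a pseudodifferential operator of order zero. Then $\Pi\mathcal A$ has finite rank, so its principal symbol vanishes. This means that, for every real covector $\nu\ne0$ and every quadratic form $\dot H$, the polynomial $(\nu\cdot\partial_\xi q)\dot H$ lies in the ideal generated by $\langle\nu,\xi\rangle$ and $H$.

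Thus $\nu\cdot\partial_\xi q$ vanishes on the complex cone $\{H=\langle\nu,\xi\rangle=0\}$. These cones form a locally trivial holomorphic family over the non-null complex covectors $\nu$, so the vanishing persists for all such $\nu$ by analytic continuation. Fix a null $\xi$ and let $\nu\to\xi$ within $\xi^\perp$. Euler's identity gives $kq(\xi)=0$. Hence $q\equiv0$ modulo $H$.
\end{proof}

\section{The limit problem}\label{sec:limit}

In this section $g_0$ is a generic admissible metric on $M$. The symbols $\cH^+$, $S$ and $\wedge^\pm$ refer to $g_0$.

\subsection{Dipoles and transverse-traceless tensors}

For $e\in\wedge^+_x$, the \emph{dipole} $\rho_{x,e}$ is the restriction of $S^*(e\,\delta_x)$ to $M\setminus\{x\}$. It is closed and anti-self-dual, and has size $O(r^{-4})$. Let $\cH_x\subset\cH^+$ consist of the forms whose $3$-jet at $x$ vanishes. By ampleness, the spaces $\mathsf E_x=\wedge_x^+\otimes\cH_x$ form a smooth vector bundle $\mathsf E$. Define:
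\[ \tau_x(e\otimes B)=B\circ\rho_{x,e}. \]
This tensor is bounded, so it is TT on all of $M$ in the sense of distributions. It depends continuously on $(x,e\otimes B)$ as an element of $L^p$. The link between symmetries and conformal Killing tensors used in the next proof is familiar from \cite{Eastwood}.

\begin{lemma}\label{lem:annihilator}
Let $h$ be a smooth trace-free symmetric tensor that is $L^2$-orthogonal to $\tau_x(\mathsf E_x)$ for every $x$. Then $h=(\cL_Ug_0)^o$ for a vector field $U$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu}, the hypothesis says that $(S\mu_hB)(x)=0$ whenever $B\in\cH_x$. Let $k\le3$ be minimal such that, for every $x$, the value $(S\mu_hB)(x)$ depends only on the $k$-jet of $B\in\cH^+$ at $x$. By ampleness these jets form a smooth bundle. Hence there is a differential operator $D$ of order $k$ on $\wedge^+$ with $DB=S\mu_hB$ for all $B\in\cH^+$. In particular:
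\begin{equation}\label{eq:symmetry}
\dd(DB+\mu_hB)=0,\qquad B\in\cH^+ .
\end{equation}

Suppose that $k\geq1$. Since $k+1\le4$, we can choose a complexified $B$ with leading term $(\xi\cdot z)^{k+1}\beta_\xi$ at $x$. Evaluating \eqref{eq:symmetry} at $x$ gives $\xi\wedge\sigma_D(\xi)\beta_\xi=0$, where $\sigma_D$ is the principal symbol. Hence $\sigma_D(\xi)\beta_\xi=q(\xi)\beta_\xi$ for a holomorphic function $q$ on the null cone, homogeneous of degree $k$. Such a function is given by a unique trace-free symmetric tensor of rank $k$. Since plane waves span $\cP_k\otimes\CC$, the operator $D-q\cdot\nabla^k$ agrees on $\cH^+$ with an operator of order $k-1$. We may thus assume that $D$ has scalar principal symbol $q$, and $q\not\equiv0$ by the minimality of $k$.

Suppose that $k\ge2$. The Hodge Laplacian on $\wedge^+$ is $\Box=2(\dd^*\dd)^+$, and $\Box B=0$. So \eqref{eq:symmetry} gives $[\Box,D]B=-2(\dd^*\dd\,\mu_hB)^+$. The commutator has order $k+1\ge3$, and its principal symbol is a non-zero multiple of $\{H,q\}$. The right-hand side has order two. Evaluating on the same forms $B$ at $x$, we find that $\{H,q\}$ vanishes on the null cone. Thus $q$ is a non-zero conformal Killing tensor of rank two or three, contrary to genericity.

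Therefore $D=\nabla_U+D_0$, for a vector field $U$ and an endomorphism $D_0$. The form $\cL_UB$ is closed. Subtracting it and using \eqref{eq:mu}, we obtain $\dd(D_1B+\mu_{h'}B)=0$ for all $B\in\cH^+$, where $h'=h-\cL_Ug_0$ and $D_1$ is an endomorphism of $\wedge^+$. Fix $\beta=\beta_\xi$. The covectors $\xi'$ with $\xi'\wedge\beta=0$ form a null two-plane whose second exterior power is $\CC\beta$. Testing on the leading terms $(\xi'\cdot z)\beta$ shows that $\xi'\wedge(D_1\beta+\mu_{h'}\beta)=0$ for all $\xi'$ in this plane. So $D_1\beta+\mu_{h'}\beta$ is a multiple of $\beta$, and its anti-self-dual part $\mu_{h'}\beta$ vanishes. The forms $\beta_\xi$ span $\wedge^+\otimes\CC$, so $h'$ is pure trace.
\end{proof}

\begin{theorem}\label{thm:complete}
Every smooth TT tensor on $(M,g_0)$ is of the form:
\[ \cT u:=\int_M\tau_x(u(x))\,\dd x \]
for a smooth section $u$ of $\mathsf E$.
\end{theorem}

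\begin{proof}
Writing $u=\sum u_a\otimes B_a$ in a basis of $\cH^+$, we have $\cT u=\sum B_a\circ S^*u_a$. Its Schwartz kernel is that of $S^*$ multiplied by a smooth factor that vanishes to fourth order on the diagonal. Hence $\cT$ is a classical pseudodifferential operator of order $-4$.

By ampleness, the image of its principal symbol at $\nu\neq0$ is spanned by the values at $\nu$ of the Fourier transforms of the tensors $P\circ\rho_{0,e}$ on $\RR^4$, where $P\in\cP_4$ and $e\in\wedge^+$. These tensors are homogeneous of degree zero. If $P$ is a plane wave and $e\neq0$, the tensor vanishes on a real two-plane but not identically. It is therefore not constant, and its Fourier transform is not supported at the origin. By $\mathrm{SO}(4)$-equivariance, the image of the symbol is non-zero at every $\nu$ and invariant under the stabilizer $\mathrm{SO}(3)$ of $\nu$. Since $\cT u$ is always TT, this image lies in the space of trace-free tensors annihilating $\nu$. That space is irreducible under $\mathrm{SO}(3)$, so the two coincide.

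It follows that $(u,U)\mapsto\cT u+(\cL_Ug_0)^o$ has surjective principal symbol onto the trace-free tensors, with the orders $-4$ and $1$ assigned to its two components. Its range on smooth sections is therefore the annihilator of the kernel of its adjoint, and that kernel consists of smooth tensors $h$. Such an $h$ is divergence-free, and it has the form $(\cL_Ug_0)^o$ by Lemma \ref{lem:annihilator}. Hence $h=0$, and the map is onto. If $\cT u+(\cL_Ug_0)^o$ is TT, then $(\cL_Ug_0)^o$ is TT and so vanishes.
\end{proof}

\subsection{Perturbation of the metric}

Let $g$ be a $C^1$ metric and let $(m,\lambda)$ be either $(1,1+\gamma)$ or $(3,4-\gamma)$. Define $\cV_x^\lambda(g)\subset\cH^+_g$ as the space of forms of size $O(r^\lambda)$ at $x$. Let $\cD_x(g)$ be the space of closed $g$-anti-self-dual forms on $M\setminus\{x\}$ of size $O(r^{-4-\gamma})$ whose class in $H^2(M\setminus\{x\})=H^2(M)$ lies in $\cH^+_{g_0}$. Their flux at $x$ is taken in a chart, against constant $g(x)$-self-dual forms.

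\begin{lemma}\label{lem:perturb}
There is a $C^1$-neighborhood of $g_0$, independent of $x$, on which we have isomorphisms:
\[ \cV_x^\lambda(g_0)\to\cV_x^\lambda(g)\subset C_\lambda,\qquad \cD_x(g_0)\to\cD_x(g)\subset C_{-4-\gamma}. \]
They are analytic in $g$, with bounds on their derivatives that are uniform in $x$. Moreover, $\dim\cV^\lambda_x(g)=b-d_m$, and the flux is an isomorphism $\cD_x(g)\to(\wedge^+_{g(x)})^*$ that depends continuously on $g$.
\end{lemma}

\begin{proof}
By the description of leading terms, the $m$-jets at $x$ of germs of closed self-dual forms span a space of dimension at most $d_m$. By ampleness, all of them are jets of elements of $\cH^+$. For $\phi\in C_\lambda$, Lemma \ref{lem:weighted}(ii) therefore provides a unique $B\in\cH^+$, orthogonal to $\cV_x^\lambda(g_0)$, with $T\phi:=S\phi-B\in C_\lambda$. The operator $T$ is bounded uniformly in $x$, and we apply Lemma \ref{lem:Neumann}.

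For dipoles we apply the same lemma with $T\phi=S^*\phi^{\rm reg}$, as in Lemma \ref{lem:weighted}(iii). The class of $\phi+T\phi$ lies in $\cH^+_{g_0}$, so the cohomological condition is preserved. An element of $\cD_x(g_0)$ without a term of degree $-4$ is a smooth anti-self-dual form whose class lies in $\cH^+_{g_0}$, and so it vanishes. Hence $\cD_x(g_0)=\{\rho_{x,e}\}$, and the flux is an isomorphism on it. Finally, for $\rho\in\cD_x(g)$ and a constant $g(x)$-self-dual form $\beta$ we have $\beta\wedge\rho=O(r^{-3-\gamma})$, which is integrable. By Stokes' theorem the flux exists and is continuous in $g$, uniformly in $x$.
\end{proof}

We write $B(g)$ and $\rho(g)$ for the images of $B\in\cH_x=\cV_x^{4-\gamma}(g_0)$ and $\rho\in\cD_x(g_0)$. The product $B(g)\circ_g\rho(g)$ lies in $C_{-2\gamma}\subset L^p$ and is TT for $g$.

\begin{proposition}\label{prop:outer}
There are an integer $q$ and a bounded linear map $\mathrm R_0\colon L^p\to W^{2,p}\times W^{1,p}\times\RR^q$, from symmetric tensors to triples $(h,V,t)$ with $V$ a one-form, with the following property. For every small $\eta>0$ and all sufficiently large $n$, there are distinct points $x_1,\dots,x_n$, non-zero dipoles $\rho_i\in\cD_{x_i}(g_0)$ and forms $B_i(t)\in\cH_{x_i}$, affine in $t$, such that the map:
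\[ \cE(h,V,t)=\mG^g+\Lambda g+\delta^*_gV-\sum_iB_i(g,t)\circ_g\rho_i(g),\qquad g=g_0+h, \]
satisfies $\|f-\cE(\mathrm R_0f)\|_{L^p}\le\eta/2$ whenever $\|f\|_{L^p}\le\eta$. Here $B_i(g,t)=B_i(t)(g)$.
\end{proposition}

\begin{proof}
The tensor $\mG^{g_0}+\Lambda g_0=(\Ric^{g_0})^o$ is TT. By Theorem \ref{thm:complete}, it is the $L^p$-limit of Riemann sums $T_l(g_0)=\sum_iB_i\circ\rho_i$, for which $\sum_i\|B_i\|\|\rho_i\|$ is bounded independently of $l$. Put $T_l(g)=\sum_iB_i(g)\circ_g\rho_i(g)$. By Lemma \ref{lem:perturb}, the first two derivatives of $T_l$, as a map from $C^1$ to $L^p$, are bounded independently of $l$.

The union over $x$ of the unit balls of $C_{-2\gamma}$ is precompact in $L^p$, and so is its convex hull. Hence the operators $T_l'(g_0)$ send the unit ball of $C^1$ into a fixed compact subset of $L^p$. The embedding $W^{2,p}\subset C^1$ is compact. By the Arzel\`a-Ascoli theorem, a subsequence of the $T_l'(g_0)$ converges in norm to a compact operator $\mathcal K\colon W^{2,p}\to L^p$. Set $L_0h=\mG'(h)+\Lambda h-\mathcal Kh$. The tensor $\mG^g+\Lambda g-T_l(g)$ is divergence-free, has trace $4\Lambda-s^g$, and tends to zero at $g=g_0$. Differentiating and letting $l\to\infty$, we obtain:
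\[ \delta L_0h=0,\qquad\tr L_0h=-s'(h). \]

By \eqref{eq:gauged}, the range of $(h,V)\mapsto L_0h+\delta^*V$ is closed and has finite codimension. Suppose that $\sigma\in L^{p'}$ annihilates this range and all smooth TT tensors. Then $\sigma=\delta^*W+ug_0$, with $W\in W^{1,p'}$ and $u\in L^{p'}$. Pairing with $L_0h$ gives $s'^*u=0$, so $u=0$ by admissibility. Pairing with $\delta^*V$ gives $\delta\delta^*W=0$, so $\sigma=0$. Thus finitely many smooth TT tensors span a complement of the range. By Theorem \ref{thm:complete} we can replace them by nearby finite sums $\tau^1(g_0),\dots,\tau^q(g_0)$ of products $B\circ\rho$. Let $\mathrm R_0$ be a right inverse of:
\[ (h,V,t)\mapsto L_0h+\delta^*V-\sum_jt_j\tau^j(g_0). \]

Define $\cE$ using the sum $T_l(g)+\sum t_j\tau^j(g)$. By the continuity of $\tau_x$ in $x$, we may assume that the poles of all its terms are distinct. Taylor's theorem gives $\|f-\cE(\mathrm R_0f)\|\le C\|f\|^2+o(1)$ as $l\to\infty$, with $C$ independent of $l$. We choose $\eta$ small and then $l$ large. Any number of further points can be added, with $B_i=0$.
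\end{proof}

\section{The linearized problem on the Burns metric}\label{sec:Burns}

\subsection{Preliminaries}

Let $X$ be the blow-up of $\CC^2$ at the origin, with exceptional curve $E$, coordinate $w$ on $X\setminus E$ and radius function $\varrho=(1+|w|^2)^{1/2}$. The Burns metric $g_B$ is the scalar-flat K\"ahler metric with K\"ahler form $\omega=\frac i2\partial\bar\partial(|w|^2+\log|w|^2)$, see \cite{LeBrunALE}. It is $\mathrm U(2)$-invariant and differs from the Euclidean metric $g_E$ by $O(\varrho^{-2})$. Its Ricci form $\rho$ is closed and anti-self-dual, $\int_E\rho\ne0$, and:
\[ \mG^{g_B}=\omega\circ\rho . \]
The metric $\varrho^{-4}g_B$ is the Fubini-Study metric on $Y=X\cup\{\infty\}=\bCP$, and inversion gives an affine chart around $\infty$. A two-form of size $\varrho^\lambda$ on $X$ has size $r^{-4-\lambda}$ on $Y$. In this section $S$ is the operator of $Y$. The form $\rho$ is a non-zero multiple of the Fubini-Study form. By $\mathrm U(2)$-invariance, its flux at infinity is $\Phi_\rho(\beta)=c\langle\beta,\omega_0\rangle$, where $c\ne0$ and $\omega_0$ is the flat K\"ahler form.

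Let $W^{l,p}_\lambda$ be the space of tensors $f$ on $X$ with $\varrho^{j-\lambda-4/p}\nabla^jf\in L^p$ for all $j\le l$. Let $k\in W^{2,p}_{-1/2}$ be a small symmetric tensor. For $(m,\lambda)$ as in Section \ref{sec:limit}, let $\cS_m(k)$ be the space of closed $(g_B+k)$-self-dual forms of size $O(\varrho^\lambda)$.

\begin{lemma}\label{lem:Burnsforms}
The following statements hold for the metric $g_B+k$.
\begin{enumerate}
\item[(a)] A closed self-dual form of size $O(\varrho^{-\gamma})$ vanishes. A closed anti-self-dual form of that size is a multiple of a form $\rho(k)=O(\varrho^{-4+\gamma})$. This form is analytic in $k$ and satisfies $\int_E\rho(k)=\int_E\rho$ and $\Phi_{\rho(k)}=\Phi_\rho+O(\|k\|)$.
\item[(b)] There are bounded linear maps $J_m$, from continuous two-forms on $\{\varrho\le2\}$ to $\RR^{d_m}$, that are independent of $k$ and injective on $\cS_m(k)$.
\item[(c)] For $v\in\RR^{11}$ there is a unique $B(k,v)\in\cS_1(k)$ with $J_1B(k,v)=J_1\omega+v$, and it is analytic in $(k,v)$. For $j\le1$ and $P\in\cP_j$, the space $\cS_1(0)$ contains a form $P+O(\varrho^{j-2+\gamma})$.
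\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=0$. The forms in (a) extend smoothly to $Y$, which has $b^+=0$ and $b^-=1$. A non-zero element of $\cS_m(0)$ therefore has a leading term at infinity in some $\cP_j$ with $j\le m$, see \cite{LockhartMcOwen}. Hence $\dim\cS_m(0)\le d_m$, and $J_m$ exists by unique continuation. Given $P=\dd\theta\in\cP_j$ with $j\le1$, let $F=\dd(\chi\theta)$, where $\chi$ is a cut-off equal to one near infinity. Then $F^-=O(\varrho^{j-2})$, and $F-(1+S)F^-$ is the form required in (c). In particular $\dim\cS_1(0)=11$.

The statements for small $k$ follow from Lemma \ref{lem:Neumann} and Lemma \ref{lem:weighted}(i),(iii). The period of $\rho(k)$ is constant because $(1+S^*)\phi$ is exact when $b^+=0$. Its flux exists and is Lipschitz in $k$ because $\beta\wedge\rho(k)=O(\varrho^{-9/2+\gamma})$ is integrable at infinity.
\end{proof}

\subsection{Surjectivity}

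Consider the following analytic map, defined near zero, which satisfies $\cF(0)=0$:
\begin{gather*}
\cF\colon W^{2,p}_{-1/2}\times W^{1,p}_{-3/2}\times\RR^{11}\to L^p_{-5/2},\\
\cF(k,V,v)=\mG^{g_B+k}+\delta^*_{g_B+k}V-B(k,v)\circ_{g_B+k}\rho(k).
\end{gather*}

\begin{proposition}\label{prop:inner}
The derivative of $\cF$ at zero has a bounded right inverse $\mathrm R_1$.
\end{proposition}

\begin{proof}
Let $\omega(k)=\omega+O(\varrho^{-1/2})$ be the closed self-dual form for $g_B+k$ that is asymptotic to $\omega$. Let $L$ be the linearization at $k=0$ of $\mG^{g_B+k}-\omega(k)\circ\rho(k)$. It involves the variations $\dot\omega(k)=(1+S)\mu_k\omega$ and $\dot\rho(k)=(1+S^*)\mu_k^*\rho$, and it satisfies $\tr Lk=-s'(k)$. The range of $\cF'(0)$ consists of the tensors $Lk+\delta^*V+B\circ\rho$ with $B\in\cS_1(0)$.

The operator \eqref{eq:gauged} is Fredholm in our weights \cite{LockhartMcOwen}, and $L-\mG'$ is compact. So it suffices to show that a tensor $\sigma\in L^{p'}_{-3/2}$ annihilating the range is zero. Such a tensor satisfies:
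\begin{equation}\label{eq:coker}
\delta\sigma=0,\qquad\int\langle\sigma,Lk\rangle=0\ \text{ for all }k,\qquad\int\langle\sigma,B\circ\rho\rangle=0\ \text{ for all }B\in\cS_1(0).
\end{equation}
It solves the adjoint of \eqref{eq:gauged}, up to terms of order zero that are controlled by Lemma \ref{lem:weighted}(i). Weighted elliptic regularity gives $\nabla^j\sigma=O(\varrho^{-3/2-j})$ for all $j$. All the decay estimates in Steps 2 and 3 likewise hold with derivatives.

\emph{Step 1: $L\sigma=0$.} Let $k$ have compact support. The variation $\dot\omega$ of $\omega(k)$ in a compactly supported direction $h$ extends to $Y$, and its anti-self-dual part is $\mu_h\omega(k)$. Since $E\cdot E=-1$, equation \eqref{eq:mu} gives:
\[ c_0\int\langle h,\omega(k)\circ\rho(k)\rangle=-\int_Y\dot\omega\wedge\rho(k)=\int_E\dot\omega\int_E\rho . \]
Hence $\mG^{g_B+k}-\omega(k)\circ\rho(k)$ is the gradient of the functional:
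\[ \mathcal I(k)=-\int_Xs^{g_B+k}\,\dd\mathrm{vol}-c_0^{-1}\int_E\rho\int_E\omega(k). \]
Its Hessian $L$ at the critical point $k=0$ is symmetric on compactly supported tensors. Approximating $\sigma$ by cut-offs, in a slightly weaker weight, we deduce from \eqref{eq:coker} that $L\sigma=0$.

\emph{Step 2: a change of gauge.} Taking $B=\omega$ in \eqref{eq:coker} shows that $\mu_\sigma\omega$ has no harmonic part on $Y$. So $\dot\omega(\sigma)=\dd\theta$, where $\theta$ is obtained from $\mu_\sigma\omega$ by an operator of order $-1$ on $Y$. By Lemma \ref{lem:weighted}(i), $\theta=O(\varrho^{-1/2})$ on $X$. Define $Z$ by $\iota_Z\omega=\theta$ and put $\sigma_1=\sigma-\cL_Zg_B$. By Lemma \ref{lem:Burnsforms}(a), the variations of $\omega$ and $\rho$ in the direction $\cL_Zg_B$ are their Lie derivatives. Hence $L\sigma_1=0$ by diffeomorphism invariance. Moreover, $\mu_{\sigma_1}\omega=0$ by \eqref{eq:mu}. This means that:
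\[ \sigma_1=ug_B+\sigma_2, \]
where $\sigma_2$ is anti-invariant under the complex structure $J$. Both $u$ and $\sigma_2$ are $O(\varrho^{-3/2})$.

\emph{Step 3: $\sigma_1$ is an infinitesimal scalar-flat K\"ahler deformation.} Anti-invariant tensors are the tangent vectors to the space of almost K\"ahler metrics compatible with $\omega$. Let $\cN$ be the linearization of $\nabla\omega$ on this space. Along compactly supported deformations in it, we have $\omega(k)=\omega$. By Blair's formula \cite{Blair}, the integral $\int(s+c_1|\nabla\omega|^2)\,\dd\mathrm{vol}$ is constant along them, for a universal $c_1>0$. Hence the Hessian of $\mathcal I$ on anti-invariant tensors is $2c_1\int|\cN k|^2$. For compactly supported anti-invariant $k$ we also have:
\[ \int\langle L(ug_B),k\rangle=\int u\tr Lk=-\int u\,\delta\delta k . \]
Thus $L\sigma_1=0$ implies:
\[ 2c_1\,\cN^*\cN\sigma_2=(\nabla^2u)^{\rm a}, \]
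where the superscript denotes the anti-invariant part.

The tensor $2(\nabla^2u)^{\rm a}$ corresponds to the variation $\dot J=\cL_{\nabla u}J$, whose linearized Nijenhuis tensor vanishes. For almost K\"ahler metrics, $\nabla\omega$ is a linear algebraic expression in the Nijenhuis tensor. Therefore $\cN(\nabla^2u)^{\rm a}=0$. Pair the displayed equation with $(\nabla^2u)^{\rm a}$ and integrate by parts, as the decay allows. We obtain $(\nabla^2u)^{\rm a}=0$. Then $\nabla^{1,0}u$ is a holomorphic vector field that decays at infinity, so $u=0$. Pairing next with $\sigma_2$ gives $\cN\sigma_2=0$, since the boundary term is $O(\varrho^{-1})$. Finally, $s'(\sigma_2)=-\tr L\sigma_2=0$.

\emph{Step 4: rigidity of $\bCP$.} The Ricci identity for $\omega$ expresses $W^+$ linearly in terms of $s$ and $\nabla\nabla\omega$. By Step 3, $\sigma_2$ lies in the kernel of the linearization of $W^+$. As a variation of the conformal structure of $Y$, it is $O(r^{3/2})$ with derivatives. It is therefore of class $C^{1,1/2}$, and it solves the linearized equation on all of $Y$. The first cohomology of the deformation complex of the half conformally flat Fubini-Study structure vanishes \cite{DonaldsonFriedman,Itoh}. Hence $\sigma_2$ is the trace-free Lie derivative of the metric along a vector field of class $C^{2,1/2}$ on $Y$.

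Subtracting a Killing field of $Y$, we may assume that this vector field vanishes at $\infty$. Its $2$-jet there is then a Euclidean conformal Killing field, because $\sigma_2=O(r^{3/2})$ and the Fubini-Study metric is Euclidean up to $O(r^2)$. Inverting and adding $Z$, we obtain:
\[ \sigma^o=(\cL_Ug_B)^o,\qquad U=U_0+O(\varrho^{-1/2}),\qquad U_0=a+\lambda_0w+\Omega w, \]
with $a\in\RR^4$, $\lambda_0\in\RR$ and $\Omega\in\mathfrak{so}(4)$.

\emph{Step 5: conclusion.} For $B\in\cS_1(0)$, equations \eqref{eq:mu} and \eqref{eq:coker} give:
\[ 0=\int_X\cL_UB\wedge\rho=\lim_{R\to\infty}\int_{|w|=R}\iota_UB\wedge\rho . \]
If $B$ has a constant leading term $\beta$, as in Lemma \ref{lem:Burnsforms}(c), this limit is $\Phi_\rho(\cL_{U_0}\beta)$. So $\langle\cL_{U_0}\beta,\omega_0\rangle=0$ for all $\beta\in\wedge^+$. This forces $\lambda_0=0$ and $\Omega\in\mathfrak u(2)$. Subtracting a Killing field of $g_B$, we may assume that $\Omega=0$.

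If $B$ has leading term $P\in\cP_1$, the limit is now $\Phi_\rho(\partial_aP)$. For $a\ne0$ the map $\partial_a\colon\cP_1\to\wedge^+$ is onto, since it is non-zero and equivariant under the stabilizer of $a$. Hence $a=0$.

Thus $\sigma=\cL_Ug_B+fg_B$, with $U=O(\varrho^{-1/2})$ and $f=O(\varrho^{-3/2})$. From $s'(\sigma)=0$ we get $\Delta f=0$, so $f=0$. Then $\delta\delta^*U^\flat=0$. The Euclidean operator $\delta\delta^*$ has no homogeneous solutions of degree in $(-2,0)$, so the decay improves to $U=O(\varrho^{-3/2})$. Integration by parts now gives $\sigma=0$.
\end{proof}

\section{The gluing construction}\label{sec:gluing}

\subsection{Preliminaries}

Fix a generic admissible metric $g_0$, and fix $\eta$, $x_i$, $\rho_i$ and $B_i$ as in Proposition \ref{prop:outer}. From now on, constants may depend on these choices. Let $\eta'>0$ be small. Our unknowns are:
\begin{equation}\label{eq:ball}
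f^0\in L^p(M),\quad\|f^0\|\le\eta,\qquad\qquad f^i\in L^p_{-5/2}(X),\quad\|f^i\|\le\eta'\quad(1\le i\le n).
\end{equation}
Put $(h,V,t)=\mathrm R_0f^0$, $g=g_0+h$ and $(k_i,V_i,v_i)=\mathrm R_1f^i$.

Fix a chart centered at each $x_i$. Compose it with a linear map, depending on $g$, to obtain oriented coordinates $y\in\CC^2$ in which:
\[ g(x_i)=g_E,\qquad\Phi_{\rho_i(g)}=a_i\Phi_\rho,\qquad a_i>0 . \]
This is possible because $\mathrm{SO}(4)$ is transitive on directions in $\wedge^+$. The choice can be made continuous in $g\in C^1$, because $g$ ranges over a convex set. Blowing up each $x_i$ in these coordinates gives $N=M\#n\bCP$, with exceptional curves $E_i$. We identify a neighborhood of $E_i$ with a subset of $X$ by $y=\eps w$.

Let $\chi$ be a fixed cut-off, equal to one on $\{|y|\le r_0\}$ and supported in $\{|y|\le2r_0\}$, where $r_0$ is small. Let $\zeta=\zeta(|w|)$ vanish for $|w|\le1$ and equal one for $|w|\ge2$. Define $\hat g$ and $\hat V$ to be $g$ and $V$ away from the points $x_i$. Near $x_i$, with $g_E=|\dd y|^2$, set:
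\[ \hat g=\begin{cases}\eps^2(g_B+k_i)+\zeta\,(g-g_E),&|y|\le r_0,\\ g+\chi\,\big(\eps^2(g_B+k_i)-g_E\big),&|y|\ge2\eps,\end{cases}\qquad\hat V=\zeta V+\chi V_i . \]
For small $\eps$, $\hat g$ is a $W^{2,p}$ metric on $N$. Let $r_i$ equal $\eps\varrho$ near $E_i$ and be comparable to one elsewhere, and put $Q_i=\prod_{j\neq i}r_j^{-\gamma}$. On the neck $\{2\eps\le|y|\le r_0\}$ we have:
\begin{equation}\label{eq:neck}
|\hat g-g_E|+r_i|\partial\hat g|\le C\big(r_i+(\eps/r_i)^{1/2}\big).
\end{equation}

\subsection{Harmonic forms on the blow-up}

For a closed two-form $F$ on $N$, let $[F]\in H^2(M)$ be the class of its restriction to the complement of the curves $E_j$. Let $\pi_\lambda$ be the orthogonal projection of $H^2(M)$, for a fixed inner product, onto the classes of $\cV^\lambda_{x_i}(g)$. In the next lemma, the maps $J_m$ are applied on the copy of $X$ at $x_i$.

\begin{lemma}\label{lem:glueforms}
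For small $\eta'$ and $\eps$, there are unique forms $\hat\rho_i\in\cH^-_{\hat g}$ and $\hat B_i,\check B_i\in\cH^+_{\hat g}$ such that:
\begin{align*}
&\textstyle\int_{E_j}\hat\rho_i=\delta_{ij}\,a_i\eps^{-2}\int_E\rho, &&[\hat\rho_i]\in\cH^+_{g_0},\\
&J_3\hat B_i=0,&&\pi_{4-\gamma}[\hat B_i]=[B_i(g,t)],\\
&J_1\check B_i=a_i^{-1}\eps^4(J_1\omega+v_i),&&\pi_{1+\gamma}[\check B_i]=0 .
\end{align*}
Uniformly in $\eps$ and in the unknowns, they satisfy:
\[ |\hat\rho_i|\le Cr_i^{-4}Q_i,\qquad|\hat B_i|\le Cr_i^{4-\gamma}Q_i,\qquad|\check B_i|\le C\eps^{1-\gamma}r_i^{1+\gamma}Q_i . \]
Suppose that $\eps\to0$ and the unknowns converge weakly, and denote their limits by the same letters. Then the following limits hold locally uniformly.
\begin{enumerate}
\item[(a)] On $M\setminus\{x_j\}_j$, the form $\hat B_i$ tends to $B_i(g,t)$, and $\hat\rho_i$ tends to the element $\rho_i^\infty\in\cD_{x_i}(g)$ with flux $a_i\Phi_{\rho(k_i)}$.
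\item[(b)] On the copy of $X$ at $x_i$, we have $a_i^{-1}\eps^2\hat\rho_i\to\rho(k_i)$ and $a_i\eps^{-4}\check B_i\to B(k_i,v_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that, for $(m,\lambda)=(1,1+\gamma)$ or $(3,4-\gamma)$ and all $B\in\cH^+_{\hat g}$:
\begin{equation}\label{eq:apriori}
\sup_N\frac{|B|}{r_i^\lambda Q_i}\le C\big(\eps^{-\lambda-2}|J_mB|+|\pi_\lambda[B]|\big).
\end{equation}
Otherwise there is a sequence with $\eps\to0$ along which the supremum equals one and the expression in parentheses tends to zero. We may assume that the unknowns converge weakly. Rescale around points at which the supremum is attained. The rescaled metrics are locally bounded in $C^1$, by \eqref{eq:neck} on the necks. Interior elliptic estimates then give a non-zero closed self-dual limit of one of the following types.
\begin{itemize}
\item On $(X,g_B+k_i)$: a form in $\cS_m(k_i)$ annihilated by $J_m$.
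\item On $(X,g_B+k_j)$ with $j\ne i$: a form of size $O(\varrho^{-\gamma})$.
\item On $\RR^4\setminus\{0\}$: a form bounded by a multiple of $|y|^\lambda$ or of $|y|^{-\gamma}$.
\item On $(M,g)$: a form in $\cV^\lambda_{x_i}(g)$ annihilated by $\pi_\lambda$. Here the singularities at the other points are removable, since the limit is square-integrable.
\end{itemize}
The first two are excluded by Lemma \ref{lem:Burnsforms}. The third is excluded because $\lambda$ and $-\gamma$ are not integers. The last is excluded by the definition of $\pi_\lambda$. This proves \eqref{eq:apriori}. It follows that $B\mapsto(J_mB,\pi_\lambda[B])$ is injective. Its source and target both have dimension $b$, by Lemma \ref{lem:perturb}, so it is bijective. This gives $\hat B_i$, $\check B_i$ and their bounds.

The space $\cH^+_{g_0}$ is a maximal positive subspace of $H^2(N)$, so it is complementary to $\cH^-_{\hat g}$. This gives the existence and uniqueness of $\hat\rho_i$. To bound it we argue by contradiction in the same way. We obtain multiples $\rho'$ of $\hat\rho_i$ with $\sup r_i^4Q_i^{-1}|\rho'|=1$ and $\eps^2\int_{E_i}\rho'\to0$. The limits on all copies of $X$ have zero period, and so they vanish by Lemma \ref{lem:Burnsforms}(a). The limits on the necks at $x_j$, $j\neq i$, vanish as before.

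Let $\beta=\dd\theta$ be a constant self-dual form. On the neck at $x_i$ we have $|\beta\wedge\rho'|\le C|\hat g-g_E|\,r_i^{-4}$. By \eqref{eq:neck} and Stokes' theorem:
\begin{equation}\label{eq:fluxdrift}
\Big|\int_{|y|=r}\theta\wedge\rho'-\int_{|y|=R\eps}\theta\wedge\rho'\Big|\le CR^{-1/2}\qquad\text{for }R\eps\le r\le R^{-1}.
\end{equation}
For fixed $R$ the second integral tends to zero, because the limit on $X$ vanishes. Hence any limit on this neck is homogeneous of degree $-4$ with zero flux, and any limit on $M$ is an element of $\cD_{x_i}(g)$ with zero flux. Both vanish, which is a contradiction.

The bounds just proved give subsequential limits in (a) and (b). The normalizations identify them, by Lemmas \ref{lem:perturb} and \ref{lem:Burnsforms}. The flux of $\rho_i^\infty$ is obtained from \eqref{eq:fluxdrift}, which now applies to $\hat\rho_i$, by letting $\eps\to0$ and then $R\to\infty$.
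\end{proof}

\subsection{The existence theorem}

Define:
\[ \hat T=\sum_i(\hat B_i+\check B_i)\circ_{\hat g}\hat\rho_i,\qquad\hat\cE=\mG^{\hat g}+\Lambda\hat g+\delta_{\hat g}^*\hat V-\hat T, \]
and consider the remainder:
\[ \cR=\hat\cE-\zeta\,\cE(\mathrm R_0f^0)-\sum_i\chi\,\cF(\mathrm R_1f^i). \]
Here $\zeta$ is extended by one away from the points $x_i$. Put $\varpi=\eps^{-1/2}r_i^{5/2-4/p}$ near $E_i$. By scaling, the $L^p_{-5/2}(X)$-norm of a symmetric tensor $f$ supported there is uniformly equivalent to $\|\varpi f\|_{L^p(\hat g)}$. Let $\mathcal U_i=\{\varpi\le1\}$. Its radius $r_\eps$ satisfies $\eps\ll r_\eps\ll1$. Let $\cR^i$ be the restriction of $\cR$ to $\mathcal U_i$, extended by zero to $X$. Let $\cR^0$ be its restriction to the complement of all the $\mathcal U_i$, extended by zero to $M$.

\begin{lemma}\label{lem:remainder}
As $\eps\to0$, uniformly on the set \eqref{eq:ball}, we have:
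\[ \|\cR^i\|_{L^p_{-5/2}}\to0,\qquad\|\cR^0\|_{L^p}\le C_1\eta'+o(1), \]
where $C_1$ is independent of $\eta'$.
\end{lemma}

\begin{proof}
It suffices to consider sequences along which $\eps\to0$ and the unknowns converge weakly. Let $\|\cdot\|_*$ be the $L^p(\hat g)$-norm with weight $\min(\varpi,1)$ near the curves $E_i$ and weight one elsewhere. We must estimate $\cR$ in this norm.

\emph{The terms without harmonic forms.} These cancel exactly away from the supports of the cut-offs $\chi$. On $\{|w|\le2\}$, the metric $\eps^{-2}\hat g$ differs from $g_B+k_i$ by $O(\eps)$ in $W^{2,p}$. The one-form $\zeta V$ is $O(\eps)$ in $W^{1,p}$ there, and the contributions of $\cE$ and $\Lambda\hat g$ are $O(\eps)$ in $L^p$, all measured with $g_B$. So this region contributes $O(\eps)$.

On $\{2\eps\le|y|\le2r_0\}$ we use the coordinates $y$ and write $r=r_i$ and $\psi=\eps^2(g_B+k_i)-g_E$. Then $|\psi|+r|\partial\psi|\le C(\eps/r)^{1/2}$, and the function:
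\[ \Theta=|\partial^2\psi|+r^{-1}|\partial\psi|+r^{-1}|V_i| \]
satisfies $\|\varpi\Theta\|_{L^p}\le C$. The Einstein tensor has the form $a(g)\partial^2g+a'(g)\partial g\,\partial g$ with smooth coefficients, and $g-g_E=O(r)$ with $\partial g$ and $V$ bounded. Hence the remainder is bounded pointwise by:
\[ C\big(|\psi|\,(1+|\partial^2g|)+r\,\Theta\big). \]
We have $\sup\min(\varpi,1)|\psi|\to0$, since this function is $O(r^{2-4/p})$ on $\mathcal U_i$ and $O((\eps/r_\eps)^{1/2})$ outside it. We also have $\sup r\min(1,\varpi^{-1})\to0$, as one sees by treating $r\le\sqrt{r_\eps}$ and $r\ge\sqrt{r_\eps}$ separately. So these terms tend to zero in $\|\cdot\|_*$.

\emph{The terms $\check B_i\circ\hat\rho_i$.} Near $E_i$, both this tensor and $\chi B(k_i,v_i)\circ\rho(k_i)$ are $O(\varrho^{-3+2\gamma})$ when measured with $g_B$. Their difference tends to zero pointwise on $X$, by Lemma \ref{lem:glueforms}(b). Since $2\gamma<1/2$, it tends to zero in $L^p_{-5/2}$ by dominated convergence. Away from $E_i$ we have $|\check B_i\circ\hat\rho_i|\le C\eps^{1-\gamma}Q_i^2$, which tends to zero in $L^p$.

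\emph{The terms $\hat B_i\circ\hat\rho_i$.} Both this tensor and $\zeta B_i(g,t)\circ\rho_i(g)$ are bounded by $C\prod_jr_j^{-2\gamma}$, and $2\gamma p<4$. Hence their $L^p$-norms on the sets $\mathcal U_j$ tend to zero. By Lemma \ref{lem:glueforms}(a) and dominated convergence, their difference on the complement tends in $L^p$ to $B_i(g,t)\circ(\rho_i^\infty-\rho_i(g))$. The flux of $\rho_i^\infty-\rho_i(g)$ is $a_i(\Phi_{\rho(k_i)}-\Phi_\rho)=O(\eta')$. By Lemma \ref{lem:perturb}, the limit has norm $O(\eta')$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a closed oriented four-manifold with $b^+(M)\ge90$, and let $g_0$ be an admissible metric on $M$ with scalar curvature $4\Lambda$. Let $p>4$ and $\theta>0$. There is an integer $n_0$ such that, for every $n\ge n_0$ and either sign $\kappa$, the manifold $N=M\#n\bCP$ carries a sequence of smooth Einstein-Yang-Mills pairs $(g_l,A_l)$ with cosmological constant $\Lambda$, structure group $T^{b_2(N)}$ and inner products $\frc_l$, with the following properties.
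\begin{enumerate}
\item[(i)] No $g_l$ is Einstein, and no $A_l$ is an instanton.
\item[(ii)] The metrics $g_l$ converge to a metric $g_\infty$ on $M$ with $\|g_\infty-g_0\|_{W^{2,p}}<\theta$. The convergence holds in the Gromov-Hausdorff sense, and in $C^1$ on compact sets avoiding $n$ points.
\end{enumerate}
In particular, $(M,g_0)$ is a Gromov-Hausdorff limit of Einstein-Yang-Mills manifolds.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:generic} we may assume that $g_0$ is generic. Choose $\eta$ with $\|\mathrm R_0\|\eta<\theta$, and take the data of Proposition \ref{prop:outer} for any sufficiently large $n$. By Proposition \ref{prop:inner}, we can choose $\eta'$ so small that $C_1\eta'\le\eta/4$ and $\|f-\cF(\mathrm R_1f)\|\le\eta'/2$ whenever $\|f\|\le\eta'$. By Lemma \ref{lem:remainder}, for small $\eps$ the map:
\[ (f^0,f^i)\mapsto\big(f^0-\cE(\mathrm R_0f^0)-\cR^0,\ f^i-\cF(\mathrm R_1f^i)-\cR^i\big) \]
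sends the set \eqref{eq:ball} to itself. This set is convex, and it is compact and metrizable in the weak topology.

For fixed $\eps$ the map is weakly continuous. Indeed, weak convergence of the unknowns implies convergence of $g$ in $C^1$, of $k_i$ in the weighted $C^1$-norm of weight $-1/4$, and of $V$ and $V_i$ locally uniformly. Hence the coordinates $y$ converge, and so do all the harmonic forms. The highest derivatives of the unknowns enter linearly, with convergent coefficients.

By the Schauder-Tychonoff theorem there is a fixed point. At this point $\cE(\mathrm R_0f^0)=-\cR^0$ and $\cF(\mathrm R_1f^i)=-\cR^i$. Since $\zeta=1$ on the support of $\cR^0$ and $\chi=1$ on that of $\cR^i$, we conclude that $\hat\cE=0$. The tensor $\mG^{\hat g}+\Lambda\hat g-\hat T$ is weakly divergence-free, so it is $L^2$-orthogonal to $\delta^*_{\hat g}\hat V$. Therefore $\delta^*_{\hat g}\hat V=0$, and:
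\[ \mG^{\hat g}+\Lambda\hat g=\sum_i(\hat B_i+\check B_i)\circ\hat\rho_i . \]
In harmonic coordinates, this equation and the equations for the harmonic forms constitute an elliptic system, so $\hat g$ is smooth in those coordinates \cite{DeTurckKazdan}. They are $C^2$-compatible with the original atlas. After a diffeomorphism arbitrarily $C^2$-close to the identity, $\hat g$ is thus a smooth metric on $N$. Lemma \ref{lem:reduction} provides the connection and the inner product.

Let $\eps\to0$ along a sequence for which the fixed points converge weakly. On the copy of $X$ at $x_i$, the tensor $\hat T$ tends to $B(k_i,v_i)\circ\rho(k_i)\ne0$, which gives (i). The metrics $g$ converge in $C^1$, and the region $\{r_i\le r\}$ has diameter $O(r)$. This gives (ii).
\end{proof}

\begin{remark}
The tensor $\hat T$ is a sum of only $b^+(M)$ products $B\circ\rho$, whatever the value of $n$. If the curvature is replaced by harmonic forms with arbitrary real periods, as in \cite{LeBrunEM}, then $b^+(M)$ Maxwell fields suffice. The larger torus serves only to make the periods integral.
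\end{remark}

\section{Einstein-Yang-Mills pairs on blow-ups}\label{sec:consequences}

\begin{theorem}\label{thm:stable}
Let $M$ be a closed oriented four-manifold with $b^+(M)\ge90$, and let $\Lambda\ge0$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For some $n\geq0$, the manifold $M\#n\bCP$ admits a metric of positive scalar curvature.
\item[(ii)] For all large $n$ and both signs $\kappa$, the manifold $M\#n\bCP$ carries an Einstein-Yang-Mills pair with cosmological constant $\Lambda$ whose metric is not Einstein.
\item[(iii)] For infinitely many $n$, the manifold $M\#n\bCP$ carries an Einstein-Yang-Mills pair with cosmological constant $\Lambda$, for some compact structure group, inner product and sign.
\end{enumerate}
If $\Lambda<0$, then (ii) always holds.
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). Assume (iii). The metrics have $s=4\Lambda\ge0$. Each blow-up lowers $2\chi+3\tau$ by one, so for large $n$ they are not Ricci-flat, by the Hitchin-Thorpe inequality. A closed manifold with a scalar-flat metric that is not Ricci-flat admits positive scalar curvature \cite[Chapter 4]{Besse}. This proves (i).

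Assume (i), and replace $M$ by the blow-up in question. By Theorem \ref{thm:main} it is enough to find an admissible metric. Perturb a metric of positive scalar curvature so that its Bach tensor is non-zero at some point. By a modification inside a ball not containing that point, we can make the total scalar curvature negative \cite[Chapter 4]{Besse}. Somewhere on the segment between the two metrics, the first eigenvalue of the conformal Laplacian vanishes. The corresponding scalar-flat metric has non-zero Bach tensor, so it is not Ricci-flat. This settles the case $\Lambda=0$.

At this scalar-flat metric $s'$ is onto, so there are nearby metrics of small positive constant scalar curvature. They are admissible, and rescaling gives any $\Lambda>0$. Finally, every closed four-manifold has metrics of constant negative scalar curvature \cite[Chapter 4]{Besse}, and these are admissible.
\end{proof}

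\begin{corollary}
Let $M$ be any closed oriented four-manifold of positive scalar curvature and let $m\ge90$. For all large $n$, the manifold $M\#m\CP\#n\bCP$ carries an Einstein-Yang-Mills pair with $\Lambda=0$ whose metric is not Ricci-flat. Consequently, the closed oriented four-manifolds that carry such a pair have exactly the same fundamental groups as those that admit positive scalar curvature. For $\Lambda<0$, every finitely presented group occurs.
\end{corollary}

\begin{proof}
Positive scalar curvature is preserved by connected sums \cite{GromovLawson}, so Theorem \ref{thm:stable} applies to $M\#m\CP$. These sums do not change the fundamental group. Conversely, a scalar-flat metric that is not Ricci-flat yields a metric of positive scalar curvature, as above. Every finitely presented group is the fundamental group of a closed oriented four-manifold.
\end{proof}

\begin{remark}
For $\Lambda\ge0$ and large $n$, the manifolds in Theorem \ref{thm:stable}(ii) have positive scalar curvature and $b^\pm\geq2$. By \cite{TaubesSW} they admit no symplectic structure for either orientation. The solutions are therefore not conformally K\"ahler, and by the Hitchin-Thorpe inequality these manifolds carry no Einstein metric.
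\end{remark}

\appendix
\section{Weighted estimates for singular integrals}\label{app}

Let $(Y,g)$ be a smooth closed four-manifold and let $x\in Y$. The following standard estimates hold for both $S$ and $S^*$, with constants independent of $x$.

\begin{lemma}\label{lem:weighted}
\begin{enumerate}
\item[(i)] If $-4<\lambda<0$, then $S$ is bounded on $C_\lambda$, and on the scale-invariant H\"older and Sobolev spaces of weight $\lambda$ and any order. If $-4<\lambda<-1$, a classical operator of order $-1$ maps weight $\lambda$ to weight $\lambda+1$.
\item[(ii)] If $m<\lambda<m+1$ for an integer $m\ge0$, and $\phi\in C_\lambda$, then $S\phi$ has an $m$-jet at $x$, which is the jet of a germ of a closed self-dual form. Subtracting from $S\phi$ any smooth form with this jet gives an element of $C_\lambda$. The jet and the difference depend boundedly on $\phi$ and on the subtracted form.
\item[(iii)] If $\lambda<-4$ is not an integer, then each $\phi\in C_\lambda$ has a distributional extension $\phi^{\rm reg}$ to $Y$ such that $\phi\mapsto S\phi^{\rm reg}$ is a bounded linear operator on $C_\lambda$.
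\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $S$ satisfies $|\nabla^jK(z,w)|\le C\,\mathrm{dist}(z,w)^{-4-j}$. For $r(z)$ in a given dyadic range, split $\phi$ into the parts where $r(w)$ is much smaller than, comparable to, and much larger than $r(z)$. The middle part is controlled by the local Schauder or Calder\'on-Zygmund estimate, after rescaling.

In (i), the inner and outer parts contribute at most $Cr^{-4}\int_0^rt^{\lambda+3}\dd t$ and $C\int_r^1t^{\lambda-1}\dd t$, where $r=r(z)$. Both are $O(r^\lambda)$. The Sobolev estimates follow by summing the same geometrically decaying bounds over dyadic annuli. An operator of order $-1$ is treated in the same way.

In (ii), define the jet as $\int j^m_xK(\cdot,w)\phi(w)\,\dd w$, which converges because $\lambda>m$. Each $K(\cdot,w)\phi(w)$ is closed and self-dual away from $w$, so the integral lies in the finite-dimensional space of jets of such germs. On the outer part, subtracting the Taylor polynomial in $z$ leaves $Cr^{m+1}\int_r^1t^{\lambda-m-2}\dd t=O(r^\lambda)$. On the other two parts, each Taylor term is $O(r^\lambda)$ by itself.

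In (iii), let $-5-m<\lambda<-4-m$. Define $\phi^{\rm reg}$ by subtracting from each test form a cut-off of its Taylor polynomial of degree $m$ at $x$. The inner part contributes $Cr^{-5-m}\int_0^rt^{\lambda+m+4}\dd t$. On the other two parts, the Taylor term of degree $j\le m$ contributes $Cr^{-4-j}\int_r^1t^{\lambda+j+3}\dd t$. All of these are $O(r^\lambda)$.

In each case, derivatives in $z$ of the inner and outer parts obey the corresponding rescaled bounds.
\end{proof}

\end{document}
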